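\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bone}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

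\title[Complete convergence for spatial non-Markovian epidemics]{Complete convergence for spatial stochastic epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic SIS epidemic on $\ZZ^d$ with $N$ individuals at each location, in which every infection carries a random infectivity function of bounded duration. This process is in general not monotone. We prove that if the endemic equilibrium of the limiting integral equation is stable, then for every sufficiently large fixed $N$ the stochastic model has exactly one endemic stationary distribution. From every initial condition, the epidemic either dies out or converges to that distribution, locally in total variation. The stability hypothesis is verified in two cases: for constant infectivity, with any bounded infectious period and any $R_0>1$, and for an arbitrary infectivity profile when $R_0$ is close to one. The proof turns linear stability of the limiting equation into an exact local coupling, and combines it with a Dobrushin-type contraction in a norm weighted by oriented percolation.
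\end{abstract}

\maketitle

\section{Introduction}

Spatial epidemic models in which infectivity depends on the age of infection go back to Diekmann \cite{Diekmann} and Thieme \cite{Thieme}. Pang and Pardoux \cite{PP} derived such models from individual-based ones, through a functional law of large numbers (FLLN) in which the number of locations and the local population sizes both tend to infinity; see \cite{FPP} for a homogeneous population. They also discuss the SIS model, where recovered individuals become susceptible again. Assuming that the limiting equation converges as $t\to\infty$, they identify its possible limits, and they conjecture that the endemic one is unique. The question behind that discussion is whether a spatial epidemic settles into one well-defined endemic regime, whatever its starting point. An FLLN on bounded time intervals cannot answer it for the stochastic model. Since a finite population eventually loses the infection, the natural setting has infinitely many locations, each of fixed size, with $t\to\infty$.

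For the contact process the answer is the complete convergence theorem \cite{BG,Liggett}, whose proof rests on monotonicity and duality. These tools are lost when the course of an infection depends on its age, because an individual who is infected earlier may also stop being infectious earlier. This already happens with constant infectivity and a deterministic infectious period. For non-monotone systems, block constructions give the existence of nontrivial stationary distributions \cite{DN91,DN94}, but not their uniqueness. Complete convergence is known for systems with an annihilating dual \cite{CP}, and for certain locally regulated branching systems in discrete time \cite{BD,BCCGO}. The last two papers are the closest to the present one. They use a contraction of the deterministic one-step map near its fixed point to contract the discrepancies between two copies of the process. No such estimate is available here. At equilibrium, under the standard thinning coupling of point processes \cite{BM}, the bound that ignores signs gives each discrepancy $R_0$ descendants: $R_0-1$ through the depletion of susceptibles, and one through transmission. The stability of the endemic state comes from cancellations between them.

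In this paper we prove complete convergence for the SIS model of \cite{PP}, placed on $\ZZ^d$, when the local population size $N$ is large (Theorem \ref{thm-main}). The only hypothesis on the dynamics concerns the deterministic limit, whose endemic equilibrium must be stable. We verify it for constant infectivity and every $R_0>1$, and for every infectivity profile near the threshold (Theorem \ref{thm-stable}). To our knowledge, uniqueness of the endemic stationary distribution was not known in either case. Throughout, the infectious periods are bounded, and we do not treat small $N$.

The deterministic problem has its own history. With exponential periods and constant infectivity, uniqueness and global stability of the endemic equilibrium are due to Lajmanovich and Yorke \cite{LY}, and to Delmas, Dronnier and Zitt \cite{DDZ} for irreducible kernels on general spaces. Nakata and R\"ost \cite{NR} prove global stability for a single population with a general finite infectious period. We need a lattice version of such results, and we prove it in Section \ref{sec-limit}.

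The proof of Theorem \ref{thm-main} has three steps. First, a macroscopic amount of infection spreads and brings its neighborhood close to equilibrium. Second, two copies of the process that differ in one cube, surrounded by infection, can be made to agree exactly. Linear stability reduces their difference from order $N$ to a power of $\log N$ individuals, and a change of measure then hides the remaining difference in the noise. Contraction followed by a total variation coupling is a known scheme for finite-dimensional population processes, see \cite{BBL}. Third, we pass to infinite volume by a one-cube-at-a-time argument, in the spirit of Dobrushin's criterion and of path coupling \cite{BuD}. Regions free of infection, where the second step fails, are handled by weighting the norm with a Lyapunov function, as Hairer and Mattingly \cite{HM} do in another context. Our Lyapunov function is built from oriented percolation.

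\subsection{Organization of the paper}
Section \ref{sec-model} describes the model and states the results. Section \ref{sec-limit} studies the limiting equation and proves Theorem \ref{thm-stable}. After the preliminaries of Section \ref{sec-technical}, the local coupling is constructed in Section \ref{sec-coupling}, and Theorem \ref{thm-main} is proved in Section \ref{sec-proof}.

\subsection{Notation}
We write $|x|$ for the supremum norm on $\ZZ^d$, $B_L=\{x:|x|\le L\}$, and $e_1,\dots,e_d$ for the unit vectors. For $f$ supported in $[0,1]$, we set $f*v(t,x)=\int_0^1f(\mfa)v(t-\mfa,x)d\mfa$ and $\hat f(z)=\int_0^1e^{-z\mfa}f(\mfa)d\mfa$. Convolution powers are denoted by $f^{*n}$. The positive constants $c$ and $C$ may change from line to line, and do not depend on $N$ unless we say so.

\section{Model and main results}\label{sec-model}

\subsection{Model description}
There are $N$ individuals at each location $x\in\ZZ^d$, and they do not move. Let $\MM$ be the set of c\`adl\`ag functions $\lambda:\RR_+\to[0,\lambda^*]$ that vanish on $[1,\infty)$ and are not identically zero. Each infection receives an independent infectivity function $\lambda\in\MM$ with law $\pi$. It lasts for the time $\eta=\eta(\lambda)=\sup\{t:\lambda(t)>0\}$, after which the individual is susceptible again. Let $F$ be the c.d.f.\ of $\eta$, and let
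\[
F^c=1-F,\qquad \mu=\E[\eta],\qquad \bar\lambda(t)=\E[\lambda(t)],\qquad R_0=\int_0^1\bar\lambda(t)dt\,.
\]
Locations interact through the operator $\cB f(x)=\sum_y\beta(x-y)f(y)$.

\begin{assumption}\label{AS-model}
The function $\beta:\ZZ^d\to\RR_+$ is symmetric, finitely supported, sums to one, and is positive at $0,e_1,\dots,e_d$. The unit of time is such that the essential supremum of $\eta$ equals $1$.
\end{assumption}

A configuration $\omega$ specifies, for each $x$, the multiset $\omega(x)$ of the pairs $(\mfa,\lambda)$ of its infected individuals. Here $\mfa\in[0,\eta(\lambda))$ is the infection age, and there are at most $N$ pairs. The disease-free configuration is denoted by $\emptyset$. For the configuration $\omega_t$ at time $t$, define
\[
I(t,x)=\frac1N\sum_{\omega_t(x)}1,\qquad \mfF(t,x)=\frac1N\sum_{\omega_t(x)}\lambda(\mfa),\qquad G(t,x)=\frac1N\sum_{\omega_t(x)}\int_\mfa^1\lambda(s)ds\,.
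\]
These are the prevalence, the total force of infection, and the infectivity still to come. Let $S=1-I$. New infections occur at $x$ at the rate $N\Upsilon(t,x)$, where
\begin{equation}\label{eqn-Upsilon}
\Upsilon(t,x)=S(t,x)\,\cB\mfF(t,x)\le\lambda^*
\end{equation}
is evaluated before a possible infection at time $t$ is added.

To construct the process, take independent Poisson random measures $Q_x$ on $\RR_+\times[0,\lambda^*N]\times\MM$ with mean measure $dt\,du\,\pi(d\lambda)$. A point $(t,u,\lambda)$ of $Q_x$ produces an infection at $x$, with infectivity $\lambda$, if $u<N\Upsilon(t,x)$. On a short enough time interval, the locations that carry a point form finite clusters for the range of $\beta$. Hence the fate of each point depends on finitely many earlier points, and $(\omega_t)$ is a measurable function of $\omega_0$ and $Q=(Q_x)$. The same holds if the infections at some locations are prescribed. The process $(\omega_t)$ is strong Markov, with semigroup $P_t$. We say that it \emph{survives} if $\omega_t\neq\emptyset$ for all $t$, and we let $\varrho(\omega)$ be the probability of survival when $\omega_0=\omega$.

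\subsection{Complete convergence}
As $N\to\infty$, the rate $\Upsilon$ is described by the equation
\begin{equation}\label{eqn-limit}
v=(1-F^c*v)\,\cB(\bar\lambda*v)\,,
\end{equation}
which is the lattice form of the SIS limit in \cite{PP}. A \emph{solution on an interval} $J$ is a measurable function $v$ with values in $[0,\lambda^*]$, defined for $\inf J-1\le t\le\sup J$ and $x\in\ZZ^d$, such that $F^c*v\le1$ and \eqref{eqn-limit} hold on $J\times\ZZ^d$. When $R_0>1$, the only positive constant solution is $v^*=(1-1/R_0)/\mu$. The corresponding equilibrium values are
\[
S^*=1/R_0,\qquad I^*=1-1/R_0,\qquad \mfF^*=R_0v^*,\qquad G^*=v^*\int_0^1\mfa\bar\lambda(\mfa)d\mfa\,.
\]

\begin{assumption}\label{AS-stable}
$R_0>1$, and the endemic equilibrium is stable in the following two senses.
\begin{itemize}
\item[(i)] The only solution of \eqref{eqn-limit} on $(-\infty,0]$ with $\inf v>0$ is $v^*$.
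\item[(ii)] With $\hat\beta(\theta)=\sum_x\beta(x)\cos(\theta\cdot x)$, we have
\begin{equation}\label{eqn-char}
1+\mfF^*\widehat{F^c}(z)-S^*\hat\beta(\theta)\hat{\bar\lambda}(z)\ne0\qquad\text{for }\operatorname{Re}z\ge0,\ \theta\in\RR^d\,.
\end{equation}
\end{itemize}
\end{assumption}

We now state the main result.

\begin{theorem}\label{thm-main}
Under Assumptions \ref{AS-model} and \ref{AS-stable}, there exists $N_0$ such that the following holds for each $N\ge N_0$. There is a translation invariant stationary distribution $\nu^N$, with $\nu^N(\{\emptyset\})=0$, such that for every configuration $\omega$,
\begin{equation}\label{eqn-CC}
P_t(\omega,\cdot)\longrightarrow\varrho(\omega)\,\nu^N+(1-\varrho(\omega))\,\delta_\emptyset\qquad\text{as }t\to\infty,
\end{equation}
in total variation on every finite set of locations. In particular, every stationary distribution is a mixture of $\nu^N$ and $\delta_\emptyset$. In addition:
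\begin{itemize}
\item[(a)] the epidemic started by a single new infection survives with positive probability;
\item[(b)] for each bounded measurable $f$ depending on finitely many locations, $\int|P_tf-\nu^Nf|\,d\nu^N$ tends to zero exponentially fast as $t\to\infty$;
\item[(c)] under $\nu^N$, the prevalence and the force of infection at a given location converge in probability to $I^*$ and $\mfF^*$ as $N\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-stable}
Under Assumption \ref{AS-model}, Assumption \ref{AS-stable} holds in each of the following cases.
\begin{itemize}
\item[(a)] The infectivity is constant, that is, $\lambda(t)=\lambda_0\bone_{t<\eta}$ with $\lambda_0$ deterministic, and $R_0=\lambda_0\mu>1$.
\item[(b)] $\lambda=R_0\lambda_1$, where $\lambda_1$ is any random infectivity function with $\E\int\lambda_1=1$, and $1<R_0<R_1$. Here $R_1>1$ depends only on the law of $\lambda_1$.
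\end{itemize}
In both cases, therefore, the conclusions of Theorem \ref{thm-main} hold.
\end{theorem}

\begin{remark}
If $R_0<1$, then $\E\Upsilon\le\cB(\bar\lambda*\E\Upsilon)$ for $t\ge1$, so $\delta_\emptyset$ is the only stationary distribution for every $N$. Thus, for constant infectivity and each $R_0\ne1$, we know all the stationary distributions when $N$ is large.
\end{remark}

\begin{remark}
Assumption \ref{AS-stable} does not follow from $R_0>1$. Take $\eta\equiv1$ and $\bar\lambda=R_0\psi$, with $\int_0^1\psi(\mfa)\sin(2\pi\mfa)d\mfa>0$. At $\theta=0$ and $z=2\pi i+\zeta/(R_0-1)$, the left side of \eqref{eqn-char} converges to $1+\zeta/(2\pi i)-\hat\psi(2\pi i)$ as $R_0\to\infty$. The zero of this function has positive real part, so \eqref{eqn-char} fails for large $R_0$ by Hurwitz's theorem. We make no claim about the stochastic model in that regime.
\end{remark}

\section{The limiting equation}\label{sec-limit}

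\subsection{Spreading}
For a solution $v$, let $m(t,x)=\int_{t-1}^tv(s,x)ds$. Note that all solutions share a common modulus of continuity in $t$, by \eqref{eqn-limit}.

\begin{lemma}\label{lem-growth}
Let $R_0>1$, and let $v$ be a solution on $[1,t']$. The following hold with constants that do not depend on $v$ or $t'$.
\begin{itemize}
\item[(i)] For each $L$ there is $K$ such that, for each $K'\ge K$, some $c>0$ satisfies $v(t+k,y)\ge c\,m(t,x)$ whenever $|x-y|\le L$, $K\le k\le K'$ and $3\le t\le t'-k$.
\item[(ii)] There are $t_*,\ep_*>0$ such that $m(t+t_*,x)\ge\min\{2m(t,x),\ep_*\}$ for $3\le t\le t'-t_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\sigma=1-F^c*v$ is Lipschitz in $t$. Since $\bar\lambda\le\lambda^*F^c$, it satisfies $\partial_t\sigma\ge-v\ge-\lambda^*\sigma$. For $t\ge2$ we get $1-\sigma(t)\le\lambda^*\int_{t-1}^t\sigma\le\lambda^*e^{\lambda^*}\sigma(t)$, so that
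\begin{equation}\label{eqn-s0}
1-F^c*v\ge s_0:=(1+\lambda^*e^{\lambda^*})^{-1}\qquad\text{for }t\ge2\,.
\end{equation}
Iterating $v\ge s_0\cB(\bar\lambda*v)$ gives, for $t\ge3$,
\[
v(t+k,y)\ge s_0^{2n}\beta^{*2n}(y-x)\int_{t-1}^t\bar\lambda^{*2n}(t+k-s)v(s,x)ds\,.
\]
The function $\bar\lambda^{*2}$ is continuous, and positive on some interval $(a_1,a_2)$ with $a_1>0$. Hence $\bar\lambda^{*2n}$ is continuous and positive on $(na_1,na_2)$. For large $k$ we can choose $n$ with $[k,k+1]\subset(na_1,na_2)$ and $\beta^{*2n}>0$ on $B_L$. This proves (i).

For (ii) we take $x=0$. Let $\kappa_L$ be the Perron eigenvalue of $(\beta(x-y))_{x,y\in B_L}$, and let $\chi>0$ be its eigenvector. Testing with a constant vector shows that $\kappa_L\to1$. Fix $L$ and $\theta>0$ such that $R':=(1-\theta)\kappa_LR_0>1$. Let $K-1$ be the constant of (i) for this $L$, and set $t_*=2K+K'$, with $K'$ chosen below.

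If $m(s,y)>\theta$ for some $y\in B_L$ and $s\in[t+K,t+K+K']$, then (i) gives $m(t+t_*,0)\ge\ep_*$, with $\ep_*>0$ depending on $K'$. Otherwise, on that time interval, $j(s)=\sum_{y\in B_L}\chi(y)v(s,y)$ satisfies $j\ge R'\psi*j$, where $\psi=\bar\lambda/R_0$. Define $\gamma>0$ by $R'\hat\psi(\gamma)=1$, and let
\[
Y=\Psi*j,\qquad\Psi(\mfa)=R'\int_\mfa^1\psi(s)e^{-\gamma(s-\mfa)}ds\,.
\]
Then $Y'=\gamma Y+j-R'\psi*j\ge\gamma Y$. By (i), $Y(t+K)\ge c\,m(t,0)$ and $m(t+t_*,0)\ge c\,Y(t+K+K')$, with $c$ independent of $K'$. It remains to choose $K'$ so that $c^2e^{\gamma K'}\ge2$.
\end{proof}

\begin{prop}\label{prop-spread}
Suppose that $R_0>1$ and that Assumption \ref{AS-stable}(i) holds. Given $c_0,\ep>0$ and $t_1\ge3$, there exists $t_0\ge t_1$ with the following property. Every solution on $[1,t']$ with $t'\ge t_0$ and $m(t_1,0)\ge c_0$ satisfies $|v(t,x)-v^*|\le\ep$ for $t\in[t_0-1,t']$ and $|x|\le1$.
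\end{prop}

\begin{proof}
Fix $y$. Lemma \ref{lem-growth}(i) bounds $m(\cdot,y)$ from below on a time interval of length $t_*$. Part (ii) then gives $m(t,y)\ge\ep_*$ for all large $t$, and (i) with $L=0$ gives $v(t,y)\ge c\,\ep_*$ for $t\ge t(y)$. Here $c$ does not depend on $y$, and $t(y)$ does not depend on $v$. If the proposition were false, there would be solutions $v_n$ violating its conclusion at times $t_n\to\infty$. By equicontinuity, a subsequence of $v_n(t_n+\cdot,\cdot)$ converges locally uniformly to a solution on $(-\infty,0]$. This solution is bounded below by $c\,\ep_*$ and differs from $v^*$, a contradiction.
\end{proof}

\subsection{Constant infectivity}
We use an inequality for one individual exposed to a prescribed force of infection. Its proof follows all the possible trajectories of the individual at once, as in the method of bounding chains \cite{Huber}.

\begin{lemma}\label{lem-Harnack}
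Let $0<a<b$, $\Delta=b-a$ and $c_{a,b}=(1-e^{-\Delta\mu})/(b-ae^{-\Delta\mu})$. There exists $\gamma>0$ such that, if $\Lambda:(-\infty,0]\to[a,b]$ and $p:(-\infty,0]\to[0,1]$ are measurable and $p=F^c*((1-p)\Lambda)$, then
\[
a\,c_{a,b}\le p(t)\le b\,c_{a,b}-\gamma\qquad\text{for all }t\le0\,.
\]
\end{lemma}

\begin{proof}
Take a Poisson process of points $(s,u,\eta)$ on $\RR\times[0,b]\times(0,1]$ with mean measure $ds\,du\,F(d\eta)$. An individual who is susceptible at time $s$ accepts the point if $u\le\Lambda(s)$, and is then infected during $[s,s+\eta)$. Call a time interval of length one without points a \emph{gap}. At the end of a gap the individual is susceptible, whatever happened before. Gaps occur at arbitrarily negative times, so these rules define a process $X$ on $(-\infty,0]$.

Now start an individual at time $s_1<t$, with an initial infection that is still in progress at time $s\ge s_1$ with probability $\int_{-\infty}^{s_1}F^c(s-r)(1-p(r))\Lambda(r)dr$. Its probability of being infected solves the same linear Volterra equation as $p$ on $[s_1,0]$, so it equals $p$. This individual agrees with $X$ after the first gap. Letting $s_1\to-\infty$, we obtain
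\begin{equation}\label{eqn-rep}
p(t)=\P(X\text{ is infected at time }t)\,.
\end{equation}

Call a point \emph{forced} if $u\le a$, and \emph{optional} otherwise. Fix $t$ and a target state, either ``infected'' or ``susceptible''. Consider an individual who, when susceptible, must accept forced points and is free to accept or refuse optional ones. For $s\le t$, let $Y(s)=1$ if such an individual, susceptible at time $s$, can be in the target state at time $t$, and let $Y(s)=0$ otherwise. For $s>t$, set $Y(s)=1$ for the target ``infected'' and $Y(s)=0$ for the other target. On $(-\infty,t]$, the function $Y$ changes only at points. At a forced point $Y(s-)=Y(s+\eta)$, and at an optional point $Y(s-)=Y(s)\vee Y(s+\eta)$. In particular $Y$ is constant, equal to some $Y(-\infty)$, to the left of any gap.

Let $q(s)=\int Y(s+\eta)F(d\eta)$ and $n(s)=\int_0^1F^c(r)Y(s+r)dr$, and let $s$ decrease from $t$. Then $Y$ jumps from $0$ to $1$ at rate $bq$, it jumps from $1$ to $0$ at rate $a(1-q)$, and $n$ has velocity $Y-q$. Therefore
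\[
H(s)=(b-\Delta Y(s))\,e^{-\Delta n(s)}
\]
is a bounded martingale in reversed time. Indeed, its drift is $(\Delta bq-\Delta bq)e^{-\Delta n}$ when $Y=0$, and $(-\Delta a(1-q)+\Delta a(1-q))e^{-\Delta n}$ when $Y=1$. Its limit is $ae^{-\Delta\mu}$ if $Y(-\infty)=1$, and $b$ otherwise. Its initial value $H(t)$ is $be^{-\Delta\mu}$ for the target ``infected'', and $a$ for the target ``susceptible''. So $\P(Y(-\infty)=1)$ equals $b\,c_{a,b}$ in the first case and $1-a\,c_{a,b}$ in the second. Since $X$ follows one of the allowed trajectories, $a\,c_{a,b}\le p(t)\le b\,c_{a,b}$.

It remains to improve the upper bound. Fix $L>0$ in the support of $F$, and let ``near'' mean within $L/100$. We consider two scenarios for the points in $(t-2L-1,t]$. In both, all durations are near $L$, and there is one optional point, at a time near $t-3L/2$. In the first scenario, the only other point is forced and is near $t-3L/4$. The individual is then infected at time $t$ if and only if it refuses the optional point. In the second, there are exactly two other points, both forced, near $t-5L/4$ and $t-3L/8$. The individual is then infected at time $t$ if and only if it accepts the optional point.

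For the target ``infected'', $Y(-\infty)=1$ in both scenarios. Whichever decision $X$ takes at the optional point, it is susceptible at time $t$ in one of them. With $w=(L/50)\,\P(|\eta-L|\le L/100)>0$, it follows that
\[
b\,c_{a,b}-p(t)\ge e^{-3b}\,\Delta w\,\min\{aw,(aw)^2\}=:\gamma\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}(a)]
Let $v$ be a solution on $(-\infty,0]$ with $\inf v>0$. Set $p=F^c*v$ and $\Lambda=\lambda_0\cB p$, so that $p=F^c*((1-p)\Lambda)$ at each location. Let $a>0$ and $b$ be the infimum and the supremum of $\Lambda$ over time and space. If $a<b$, Lemma \ref{lem-Harnack} gives $a\ge\lambda_0a\,c_{a,b}$ and $b<\lambda_0b\,c_{a,b}$, which are incompatible. So $\Lambda$ is constant. Then $p$ is constant by \eqref{eqn-rep}, whose proof does not use $a<b$, and hence $v=v^*$.

The left side of \eqref{eqn-char} equals $1+k\widehat{F^c}(z)$, where $k=(R_0-1-\hat\beta(\theta))/\mu$ is real and $k\mu>-1$. If $k\le0$, it does not vanish, because $|\widehat{F^c}(z)|\le\mu$. If $k>0$, a zero satisfies $z\ne0$ and $z+k(1-\E e^{-z\eta})=0$. Taking real parts gives $\E e^{-z\eta}=1$, and so $z=0$, a contradiction.
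\end{proof}

\subsection{General infectivity near the threshold}
\begin{proof}[Proof of Theorem \ref{thm-stable}(b)]
Let $\delta=R_0-1\in(0,1]$, $\psi=\bar\lambda/R_0$ and $\phi=F^c/\mu$. The constants below do not depend on $\delta$.

Let $v$ be a solution on $(-\infty,0]$ with $\inf v>0$, and let $M=\sup v$. By \eqref{eqn-limit}, $v/M$ has a modulus of continuity in $t$ that depends on neither $v$ nor $\delta$. Hence $F^c*v\ge cM$ wherever $v\ge3M/4$. Along a maximizing sequence we get $M\le(1-cM)R_0M$, so $w=v/v^*\le C$. With $\mathcal Tw=\cB(\psi*w)$, equation \eqref{eqn-limit} reads
\begin{equation}\label{eqn-w}
w=\big(1-\delta(\phi*w-1)\big)\,\mathcal Tw\,.
\end{equation}
Let $e=\sup|w-1|$. Then $\sup|w-\mathcal T^nw|\le Cn\delta e$, and for $0\le h\le1$,
\[
|w(t,x)-w(t-h,x)|\le e\,\big(2Cn\delta+\|\psi^{*n}-\psi^{*n}(\cdot-h)\|_{L^1}\big)\,.
\]
By the local limit theorem for densities in $L^1$, the last norm tends to zero as $n\to\infty$, uniformly in $h$. Choosing first $n$ and then $\delta$, we make the right side at most $e/4$.

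Suppose that $e>0$. If $e=\sup w-1$, then \eqref{eqn-w} along a maximizing sequence gives $\sup w\le(1-\delta e/2)\sup w$. If $e=1-\inf w$, it gives $\inf w\ge(1+\delta e/2)\inf w$ in the same way. Both are impossible, so $v=v^*$.

The left side of \eqref{eqn-char} equals $1+\delta\hat\phi(z)-\hat\beta(\theta)\hat\psi(z)$. For $|z|\le1$ we have $\operatorname{Re}\hat\phi(z)>0$, so $|1+\delta\hat\phi(z)|>1\ge|\hat\beta(\theta)\hat\psi(z)|$. On $\{|z|\ge1,\ \operatorname{Re}z\ge0\}$ we have $\sup|\hat\psi|<1$, and it suffices to take $\delta<1-\sup|\hat\psi|$.
\end{proof}

\section{Some technical preliminaries}\label{sec-technical}

From now on, Assumptions \ref{AS-model} and \ref{AS-stable} are in force. Consider two configurations such that $N|I-I'|\le U$ and $N|\mfF-\mfF'|\le\lambda^*U$ at every location, for some function $U$. By \eqref{eqn-Upsilon},
\begin{equation}\label{eqn-Lip}
N|\Upsilon-\Upsilon'|\le\lambda^*(U+\cB U)\,.
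\end{equation}

\begin{lemma}\label{lem-speed}
There is a constant $C_0$ with the following property. Let $\Gamma\subset\ZZ^d$, and let $(\omega_t)$ be driven by $Q$. Let $(\omega'_t)$ be any process of configurations which, outside $\Gamma$, starts from $\omega_0$ and is driven by the same $Q$. Then for $x\notin\Gamma$,
\[
\P\big(\omega_s(x)\ne\omega_s'(x)\text{ for some }s\le t\big)\le Ne^{C_0t-\dist(x,\Gamma)}\,.
\]
\end{lemma}

No adaptedness is required of $\omega'$ inside $\Gamma$.

\begin{proof}
Set $U(t,x)=N$ for $x\in\Gamma$. For $x\notin\Gamma$, let $U(t,x)$ be the number of points $(s,u,\lambda)$ of $Q_x$ with $s\le t$ and
\[
|u-N\Upsilon(s,x)|\le\lambda^*(U+\cB U)(s-,x)\,.
\]
By \eqref{eqn-Lip} and induction over the points, $U(t,x)$ bounds the number of infections at $x\notin\Gamma$ that have occurred in only one of the two processes. Moreover $U$ is adapted to $Q$, so $\E U(t,x)\le2\lambda^*\int_0^t(\E U+\cB\E U)(s,x)ds$ for $x\notin\Gamma$. Apply Gronwall's lemma to $\sup_xe^{\dist(x,\Gamma)\wedge n}\,\E U(t,x)$, and let $n\to\infty$.
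\end{proof}

Consider the four functions $g(\mfa,\lambda)$ given by $\bone_{\mfa<1}$, $\bone_{\mfa<\eta(\lambda)}$, $\lambda(\mfa)$ and $\int_\mfa^1\lambda$, and let $\bar g(\mfa)=\int g(\mfa,\lambda)\pi(d\lambda)$. We say that $x$ is \emph{$\delta$-accurate} during a time interval if, for all $s\le t$ in that interval and each of these $g$,
\[
\bigg|\frac1N\sum_{s<\tau\le t}g(t-\tau,\lambda_\tau)-\int_s^t\bar g(t-r)\Upsilon(r,x)dr\bigg|\le\delta\,.
\]
The sum runs over the infection times $\tau$ at $x$, and $\lambda_\tau$ is the corresponding infectivity function.

\begin{lemma}\label{lem-accurate}
Fix $\delta>0$. For $N$ large, $1\le T'\le N^{1/4}$ and any $\omega_0$, there exist on an extension of the probability space independent events $E_x$, $x\in\ZZ^d$, such that $\P(E_x^c)\le e^{-\sqrt N}$ and $x$ is $\delta$-accurate during $[0,T']$ on $E_x$.
\end{lemma}

\begin{proof}
After time $T'$, continue the infection process of each location as an independent Poisson process. Map the infection times at $x$ by their compensator, which is $N\int_0^t\Upsilon(s,x)ds$ for $t\le T'$. By the random time change theorem \cite[Section 14.6]{DVJ}, the images $\Pi_x$ are independent Poisson processes on $\RR_+\times\MM$ with mean measure $d\theta\,\pi(d\lambda)$.

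Let $1/h$ be an integer, and let $g_k^+(\lambda)$ and $g_k^-(\lambda)$ be the supremum and the infimum of $g(\cdot,\lambda)$ on $[kh,(k+1)h)$, $0\le k<1/h$. Since c\`adl\`ag functions are Riemann integrable, we can choose $h$ so that $\lambda^*h\sum_k\pi(g_k^+-g_k^-)\le\delta/2$ for each $g$. Let $E_x$ be the event that
\[
\bigg|\int_{J\times\MM}g_k^\pm(\lambda)\,\Pi_x(d\theta,d\lambda)-|J|\,\pi(g_k^\pm)\bigg|\le\frac{\delta hN}2
\]
for all $g$ and $k$ and all intervals $J\subset[0,\lambda^*NT']$. The exponential maximal inequality gives $\P(E_x^c)\le Ce^{-cN/T'}$. To check accuracy on $E_x$, split the sum according to the value of $\lfloor(t-\tau)/h\rfloor$. Each part corresponds to an interval $J$ with $|J|\le\lambda^*Nh$, on which $g$ lies between $g_k^-$ and $g_k^+$.
\end{proof}

We call a location \emph{occupied} if
\[
S\ge s_1:=1/(2R_0)\qquad\text{and}\qquad G\ge g_1:=\min\{G^*/2,R_0/8\}\,.
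\]
We call it \emph{$\ep$-close} if $I$, $\mfF$ and $G$ are within $\ep$ of $I^*$, $\mfF^*$ and $G^*$. We only consider $\ep$ so small that an $\ep$-close location is occupied and has $\mfF\ge\mfF^*/2$.

\begin{lemma}\label{lem-step}
For each $\ep>0$ there exist $t_0$, $L$ and $\delta>0$, independent of $N$, such that the following holds. Suppose that $x$ is occupied at time $s$, that $t\in[t_0,2t_0]$, and that all locations in $x+B_L$ are $\delta$-accurate during $[s,s+t]$. Then all locations in $x+B_1$ are $\ep$-close at time $s+t$.
\end{lemma}

\begin{proof}
Take $s=0$ and $x=0$, and let $t_0$ be fixed later. If the statement fails, there are trajectories that violate it with $L_n\to\infty$, $\delta_n\to0$ and $t_n\to t'$. Along a subsequence, their rates $\Upsilon_n(\cdot,y)$ converge weakly$^*$ in $L^\infty$ to some $v(\cdot,y)$, for every $y$. After time $1$, the initially infected individuals have recovered. By accuracy, $I_n$, $\mfF_n$ and $G_n$ then converge uniformly in time to the corresponding convolutions $\bar g*v$. By \eqref{eqn-Upsilon}, $v$ is a solution on $[1,t']$.

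We claim that $m(t_1,0)\ge c_0$, for some $t_1\ge3$ and $c_0>0$ that do not depend on $t_0$, provided that $t_0\ge t_1$. Let $M_n(t)$ be the number of infections at the origin in $(0,t]$, divided by $N$, minus $\int_0^t\Upsilon_n(s,0)ds$. Then $|M_n|\le3\delta_n$ on $[0,2]$, and $d(S_n+M_n)\ge-\lambda^*S_n\,dt$. Therefore $S_n(t,0)\ge s_1e^{-2\lambda^*}-o(1)$ on $[0,2]$. Now use $\Upsilon_n\ge\beta(0)S_n\mfF_n$ at the origin, the bound $G_n(0,0)\ge g_1$, and \eqref{eqn-s0}. In the limit,
\[
\int_0^1v(t,0)dt\ge c\,g_1,\qquad v(t,0)\ge c\int_0^t\bar\lambda(t-s)v(s,0)ds\quad\text{for a.e. }t\in[0,t']\,.
\]
Iterating the second inequality, as in Lemma \ref{lem-growth}(i), proves the claim.

By Proposition \ref{prop-spread}, we can choose $t_0$ so that $|\bar g*v(t',y)-v^*\int\bar g|\le\ep/2$ for $|y|\le1$ and each $g$. For this $t_0$ we reach a contradiction.
\end{proof}

The linearization of \eqref{eqn-limit} at $v^*$ is $D=\cA D$, where $\cA D=S^*\cB(\bar\lambda*D)-\mfF^*F^c*D$. We regard $\cA$ as a convolution kernel on $\RR_+\times\ZZ^d$.

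\begin{lemma}\label{lem-resolvent}
There exist $\gamma>0$ and a kernel $\cR$ such that $\sum_x\int_0^\infty e^{\gamma t}|\cR(t,x)|dt<\infty$ and $(\mathrm{Id}-\cA)^{-1}=\mathrm{Id}+\cR$.
\end{lemma}

\begin{proof}
The kernel $\cA$ has compact support, so its Laplace--Fourier transform tends to zero as $|z|\to\infty$ in $\operatorname{Re}z\ge-1$, uniformly in $\theta$. Hence \eqref{eqn-char} remains true for $\operatorname{Re}z\ge-\gamma$, for some $\gamma>0$. The characters of the convolution algebra $L^1(\RR_+\times\ZZ^d,e^{\gamma t}dt)$ are the transforms at these $(z,\theta)$. The result follows from Gelfand's theorem.
\end{proof}

We now fix the scales. Let $\ep>0$ be a small constant, whose choice in Section \ref{sec-coupling} depends only on the model. Let $t_0$, $L$ and $\delta$ be given by Lemma \ref{lem-step}, and set
\[
\ell=\lceil(\log N)^2\rceil,\qquad T=4t_0\ell\,.
\]
For $z\in\ZZ^d$, \emph{cube $z$} is the set of locations $\ell z+\{0,\dots,\ell-1\}^d$. Distances between cubes are distances between their indices. A cube is \emph{occupied} if it contains an occupied location.

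\begin{coro}\label{coro-cubes}
There is an integer $r_0$ such that the following hold for all large $N$.
\begin{itemize}
\item[(i)] Suppose that cube $z$ is occupied at time $0$, and that all locations in the cubes within distance $2$ of it are $\delta$-accurate during $[0,T]$. Then all locations in the cubes within distance $1$ of it are $\ep$-close throughout $[T/2,T]$.
\item[(ii)] In Lemma \ref{lem-speed}, let $\Gamma$ be a union of cubes. The probability that the two processes differ before time $T$ in a given cube at distance $k>r_0$ from $\Gamma$ is at most $e^{-k\ell/2}$.
\end{itemize}
\end{coro}

\begin{proof}
For (i), split $t\in[T/2,T]$ into $\lfloor t/t_0\rfloor\ge2\ell$ equal steps, and apply Lemma \ref{lem-step} along a path of locations. In (ii), the probability is at most $\ell^dNe^{C_0T-(k-1)\ell}$, so any $r_0\ge4+8C_0t_0$ will do.
\end{proof}

\section{Proof of the local coupling estimate}\label{sec-coupling}

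Let $r=r_0+1$. Define $\mathsf p(y)=1$ for $|y|\le r+r_0$, and $\mathsf p(y)=e^{-(|y|-r)}$ otherwise.

\begin{prop}\label{prop-coupling}
There is a sequence $\gamma_N\to0$ such that the following holds for large $N$. If $\omega_0$ and $\omega'_0$ agree outside cube $z$, the two processes can be coupled so that the set $\mathcal D$ of cubes in which $\omega_T$ and $\omega'_T$ differ satisfies:
\begin{itemize}
\item[(i)] $\P(y\in\mathcal D)\le\mathsf p(y-z)$ for all $y$;
\item[(ii)] $\P(\mathcal D\ne\emptyset)\le\gamma_N$, provided that all the cubes within distance $r$ of $z$ are occupied in both $\omega_0$ and $\omega'_0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $z=0$. Let $\Gamma_1$ and $\Gamma_2$ be the unions of the cubes $y$ with $|y|\le r_0$ and $|y|\le r$, respectively. In our coupling, the first process is driven by $Q$ everywhere, and the second is driven by $Q$ outside $\Gamma_2$. So (i) follows from Corollary \ref{coro-cubes}(ii). If the proviso in (ii) fails, we use $Q$ for both processes everywhere. Assume from now on that it holds.

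\smallskip
\emph{Step 1: contraction.} Up to time $T-1$, drive both processes by $Q$. Let $E$ be the event that they agree outside $\Gamma_1$ during $[0,T-1]$, and that in both of them all locations in the cubes $|y|\le r+1$ are $\ep$-close during $[T/2,T-1]$. By Lemma \ref{lem-accurate} and Corollary \ref{coro-cubes}, $\P(E^c)\le N^{-4}$ for large $N$. Set
\[
D=\Upsilon-\Upsilon',\qquad u(t)=\sup_x\|D(t,x)\|_{L^2(\P)},\qquad\bar u(t)=\sup_{t-1\le s\le t}u(s)\,.
\]
For fixed $t\in[T/2,T-1]$ and $x$, we have almost surely
\[
I-I'=F^c*D+M_1,\qquad\mfF-\mfF'=\bar\lambda*D+M_2\,.
\]
Here $M_1$ and $M_2$ are compensated Poisson integrals over the points of $Q_x$ in $(t-1,t]$ that are accepted by exactly one of the processes. Hence
\[
\E\big[M_j(t,x)^2\big]\le\frac CN\int_{t-1}^t\E|D(s,x)|ds\le\frac CN\,\bar u(t)\,.
\]
Next, $D=S\,\cB(\mfF-\mfF')-(I-I')\,\cB\mfF'$. On $E$ this yields
\[
\big|D-S^*\cB(\mfF-\mfF')+\mfF^*(I-I')\big|\le\ep\,\big(\cB|\mfF-\mfF'|+|I-I'|\big)\,.
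\]
Indeed, in $\Gamma_2$ this follows from closeness, and outside $\Gamma_2$ every term vanishes, since $\ell$ exceeds the range of $\beta$. Off $E$, all the terms are bounded. Using $\sqrt{\bar u/N}\le\ep\bar u+1/(\ep N)$, we obtain $D=\cA D+\Xi$ on $[T/2,T-1]$, with
\begin{equation}\label{eqn-Xi}
\|\Xi(t,x)\|_{L^2(\P)}\le C\ep\,\bar u(t)+\frac C{\ep N}\,,
\end{equation}
where $C$ does not depend on $\ep$.

We solve this equation with Lemma \ref{lem-resolvent}. The values of $D$ before time $T/2$ contribute a bounded source term, supported in $[T/2,T/2+1]$. The weight $w(t)=e^{-\gamma(t-T/2)}+1/N$ satisfies $w(t-s)\le e^{\gamma s}w(t)$ for $s\ge0$. Let $K$ be the supremum of $u/w$ over $[T/2-1,T-1]$, which is finite. Minkowski's inequality and \eqref{eqn-Xi} give
\[
K\le C_1(1+\ep K+1/\ep)\,,
\]
where $C_1$ depends on neither $\ep$ nor $N$. We fix $\ep\le1/(2C_1)$, so that $K\le C$. Since $T\gg\log N$, it follows that $u(t)\le C/N$ on $[T-2,T-1]$.

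The configurations at time $T-1$ differ only through the infections in $(T-2,T-1]$ that occurred in exactly one process. The expected number of these in $\Gamma_1$ is at most $N|\Gamma_1|\cdot C/N\le C\ell^d$. Let $E'$ be the event that $\omega_{T-1}$ and $\omega'_{T-1}$ agree outside $\Gamma_1$ and differ by at most $N^{1/4}$ individuals. Then $\P(E')\to1$, uniformly in the initial configurations.

\smallskip
\emph{Step 2: change of measure.} Off $E'$, we keep using $Q$ for both processes. On $E'$, we condition on the past up to time $T-1$ and on the measures $Q_x$, $x\notin\Gamma_2$. Let $\mathsf P$ and $\mathsf P'$ be the conditional laws of the marked point process of infections in $\Gamma_2$ during $(T-1,T]$, for the two initial conditions. We couple them maximally.

Given the infections in $\Gamma_2$, the evolution outside $\Gamma_2$ is determined, and it depends on them in a causal way. It is the same for both processes, because locations outside $\Gamma_2$ do not interact directly with $\Gamma_1$. Thus $\mathsf P$ and $\mathsf P'$ have predictable intensities $\rho_x(t)\pi(d\lambda)$ and $\rho'_x(t)\pi(d\lambda)$, $x\in\Gamma_2$. By \eqref{eqn-Lip}, along any given trajectory,
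\[
|\rho_x(t)-\rho'_x(t)|\le2\lambda^*N^{1/4}\,.
\]
Let $c_*=s_1\beta(0)\mfF^*/4$. Let $\mathsf P''$ have intensity $\rho''_x(t)\pi(d\lambda)$, where $\rho''_x(t)=\rho'_x(t)$ if $\rho_x(t)\ge c_*N$, and $\rho''_x(t)=\rho_x(t)$ otherwise. The relative entropy of $\mathsf P$ with respect to $\mathsf P''$ is
\[
\mathsf E\sum_{x\in\Gamma_2}\int_{T-1}^T\Big(\rho_x\log\frac{\rho_x}{\rho_x''}-\rho_x+\rho_x''\Big)dt\le\mathsf E\sum_{x\in\Gamma_2}\int_{T-1}^T\frac{(\rho_x-\rho''_x)^2}{\rho''_x}\,dt\le C\ell^dN^{-1/2}\,,
\]
where the integrands vanish when $\rho_x=\rho''_x$. Let $Z$ be the set of trajectories along which $\rho_x(t)<c_*N$ for some $x\in\Gamma_2$ and $t\in(T-1,T]$. Outside $Z$, the laws $\mathsf P'$ and $\mathsf P''$ have the same density. By Pinsker's inequality,
\[
d_{TV}(\mathsf P,\mathsf P')\le2\,d_{TV}(\mathsf P,\mathsf P'')+\mathsf P(Z)\le C\ell^{d/2}N^{-1/4}+\mathsf P(Z)\,.
\]
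The event $Z$ does not occur if the first process is $\ep$-close in $\Gamma_2$ throughout $[T-1,T]$. So the expectation of $\mathsf P(Z)$ tends to zero, by Corollary \ref{coro-cubes}(i).

Consequently, with probability tending to one, the two processes have the same infections everywhere during $(T-1,T]$. All earlier infections have ended by time $T$, so $\omega_T=\omega'_T$ on this event.
\end{proof}

\section{Proof of complete convergence}\label{sec-proof}

\subsection{Comparison with oriented percolation}
Let $\cO(\omega)\subset\ZZ^d$ be the set of occupied cubes of $\omega$, and let $\cO_k=\cO(\omega_{kT})$. Apply Lemma \ref{lem-accurate} on each interval $[kT,(k+1)T]$. Given the past, the events that $E_x$ holds throughout the cubes within distance $2$ of $z$ form a $4$-dependent field in $z$, whose density tends to one. By \cite{LSS}, such a field dominates an i.i.d.\ field whose density also tends to one.

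We can therefore declare the sites $(z,k)$ \emph{open} or \emph{closed}, independently, with probability $\ep_N\to0$ of being closed, in such a way that, by Corollary \ref{coro-cubes}(i),
\begin{equation}\label{eqn-dom}
z\in\cO_k\text{ and }(z,k)\text{ open}\quad\Longrightarrow\quad z+B_1\subset\cO_{k+1}\,.
\end{equation}
Let $(\cF_t)$ be the filtration of $Q$, enlarged at each time $(k+1)T$ by the auxiliary variables of step $k$. The sites $(z,j)$ with $j\ge k$ are independent of $\cF_{kT}$.

For $O\subset\ZZ^d$, define $\xi_0^O=O$ and
\[
\xi^O_{k+1}=\{z\pm e_1:\ z\in\xi_k^O,\ (z,k)\text{ open}\},
\]
and write $\bar\xi_k=\xi_k^{\ZZ^d}$. By \eqref{eqn-dom}, $\cO_k\supset\xi_k^{\cO_0}$. Fixing $z_2,\dots,z_d$ and the parity of $z_1+k$ defines a \emph{sheet}, and each sheet carries a planar oriented site percolation. A site \emph{percolates} if an infinite open path starts from it. We use three standard facts, valid when $\ep_N$ is small \cite[Sections 3 and 10]{Durrett}.
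\begin{itemize}
\item[(P1)] Each site percolates with probability at least $1/2$.
\item[(P2)] The numbers $q_n=\P(0\in\bar\xi_n)-\P(0\in\bar\xi_{n+1})$ satisfy $q_n\le C(C\ep_N^c)^{n+1}$. This is the contour bound for the backward cluster of a site to die at step $n+1$.
\item[(P3)] Almost surely, if $(z,k)$ percolates, the following holds for each $y$ and all large $n$ such that $(y,n)$ is in the same sheet: if $y\in\bar\xi_n$, then $(y,n)$ is reached by an open path from $(z,k)$. This follows from planarity, since the edges of the cluster tend to $\pm\infty$.
\end{itemize}

Let $A\ge2$ be a constant, to be chosen below. Define
\[
h_n(y,O)=\P\big(y\in\bar\xi_n\setminus\xi_n^O\big),\qquad V_z(O)=1+\sum_{n\ge0}\sum_{y\in\ZZ^d}A^{n+1}2^{-|y-z|}h_n(y,O)\in[1,\infty]\,.
\]
The function $V_z$ is nonincreasing in $O$, and $V_z(\ZZ^d)=1$. Since $h_0(y,O)=\bone_{y\notin O}$,
\begin{equation}\label{eqn-V1}
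V_y\le2^{|y-z|}V_z,\qquad\text{and}\qquad V_z(O)\ge2^{-r}A\quad\text{if }z+B_r\not\subset O\,.
\end{equation}
The Markov property gives $\E h_n(y,\xi_1^O)=h_{n+1}(y,O)+q_n$. By (P2), $\sum_nA^{n+1}q_n\to0$ as $N\to\infty$ for fixed $A$. So for large $N$,
\begin{equation}\label{eqn-V2}
\E V_z(\cO_1)\le\E V_z(\xi_1^{\cO_0})\le A^{-1}V_z(\cO_0)+2\,.
\end{equation}
In particular, $\E V_z(\bar\xi_k)\le4$ for all $z$ and $k$. We set $W_z(\omega)=V_z(\cO(\omega))^{1/2}$.

\subsection{A contraction}
Fix an occupied state of one location, for instance $\lfloor N/2\rfloor$ individuals of age $0$ with a common infectivity function satisfying $\int\lambda\ge R_0$. Let $\omega^\circ$ be the configuration with this state at every location. Let $\omega^z$ be obtained from $\omega$ by copying $\omega^\circ$ into cube $z$. This operation does not increase any $W_y$. For bounded measurable $f$, set
\[
\alpha_z(f)=\sup_{\omega:\,W_z(\omega)<\infty}\frac{|f(\omega)-f(\omega^z)|}{W_z(\omega)},\qquad\|f\|=\sum_z\alpha_z(f)\,.
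\]
Suppose that $\omega$ and $\omega'$ have finite weights and differ in a finite set $\mathcal D$ of cubes. Copying $\omega^\circ$ into these cubes one at a time, in both configurations, we get
\begin{equation}\label{eqn-tele}
|f(\omega)-f(\omega')|\le\sum_{y\in\mathcal D}\alpha_y(f)\big(W_y(\omega)+W_y(\omega')\big)\,.
\end{equation}

\begin{prop}\label{prop-contr}
We can choose $A$ such that, for all large $N$ and all bounded measurable $f$, we have $\|P_Tf\|\le\frac12\|f\|$.
\end{prop}

\begin{proof}
Let $W_z(\omega)<\infty$. Couple the processes started from $\omega$ and $\omega^z$ by Proposition \ref{prop-coupling}. Almost surely, $\mathcal D$ is finite and the weights at time $T$ are finite. By \eqref{eqn-tele}, the Cauchy--Schwarz inequality, \eqref{eqn-V2} and \eqref{eqn-V1},
\[
\frac{|P_Tf(\omega)-P_Tf(\omega^z)|}{W_z(\omega)}\le2\sum_y\alpha_y(f)\,\P(y\in\mathcal D)^{1/2}\,2^{|y-z|/2}\Big(\frac1A+\frac2{W_z(\omega)^2}\Big)^{1/2}.
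\]
If some cube within distance $r$ of $z$ is unoccupied in $\omega$, the last parenthesis is at most $2^{r+2}/A$, by \eqref{eqn-V1}. Otherwise it is at most $3$, and $\P(y\in\mathcal D)\le\gamma_N$. Hence $\alpha_z(P_Tf)\le\sum_y\kappa(y-z)\alpha_y(f)$, where
\[
\kappa(y)=2^{1+|y|/2}\Big[\big(2^{r+2}\mathsf p(y)/A\big)^{1/2}+\big(3\min\{\gamma_N,\mathsf p(y)\}\big)^{1/2}\Big].
\]
The constant $r$ and the function $\mathsf p$ do not depend on $A$ or $N$, and $\sum_y2^{|y|/2}\mathsf p(y)^{1/2}<\infty$. Taking first $A$ and then $N$ large, we obtain $\sum_y\kappa(y)\le1/2$.
\end{proof}

From now on, $N$ is fixed and large, and constants may depend on it.

\subsection{Survival}
\begin{lemma}\label{lem-survival}
For every $\omega_0$, almost surely on survival, the following holds for each $y\in\ZZ^d$: for all large $k$, $y\in\bar\xi_k$ implies $y\in\cO_k$. Moreover, a single new infection leads to survival with positive probability.
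\end{lemma}

\begin{proof}
Let $H$ be the event that some site $(z,k)$ with $z\in\cO_k$ percolates. It implies survival. We first show that survival implies $H$ almost surely.

Call an infection at $x$ \emph{free} if at most $N-2$ of the individuals infected earlier at $x$ have a remaining period longer than $1/2$. Suppose that an infection at time $\tau>1$ is not free. Then the $N-1$ other individuals at $x$ were all infected during $(\tau-1/2,\tau)$. The earliest of these $N-1$ infections is free, since no older infection at $x$ lasts until time $\tau$. Therefore, on survival, free infections occur at arbitrarily late times.

Let a free infection occur at $x$ at a stopping time $\tau$. Its infectivity function $\lambda^1$ has law $\pi$ and is independent of the past. By Assumption \ref{AS-model} and right continuity, $\pi(\int_{1/2}^1\lambda>0)>0$. Consider the event that $\int_{1/2}^1\lambda^1>0$ and that the next points of $Q_x$ are as follows.
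\begin{itemize}
\item The first point $(\tau_2,u,\lambda^2)$ has $\tau_2\in(\tau+\frac12,\tau+1)$, $u<\beta(0)\lambda^1(\tau_2-\tau)/N$ and $\int_{1/2}^1\lambda^2>0$.
\item The following $\lfloor N/2\rfloor-1$ points $(t,u,\lambda)$ lie in a subinterval of $(\tau_2+\frac12,\tau_2+1)$ of length at most $R_0/(2\lambda^*)$. They have $u<\beta(0)\lambda^2(t-\tau_2)/N$ and $\int\lambda\ge R_0$.
\end{itemize}
This event has a positive probability, which does not depend on the past. All these points produce infections, because a susceptible individual is available each time. At the time $\tau_3$ of the last one, $S\ge1/2$ and $G\ge R_0/8$ at $x$, so $x$ is occupied. By Lemmas \ref{lem-accurate} and \ref{lem-step}, with probability at least $1/2$ it is occupied throughout $[\tau_3+t_0,\tau_3+2T]$. This interval contains a multiple of $T$. By (P1), the conditional probability of $H$, given the past and the occurrence of the free infection, is at least some constant $q>0$. This also proves the last assertion of the lemma.

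Suppose that the event $H'=\{\text{survival}\}\setminus H$ has positive probability. For any $\zeta>0$, there are $n$ and $E\in\cF_n$ such that $\P(H'\mid E)>1-\zeta$. Choose a finite set of locations in which, given $E$, a free infection occurs after time $n$ with probability greater than $1-\zeta$. Considering the first such infection, we get $\zeta>\P(H\mid E)\ge(1-\zeta)q$. This is false for small $\zeta$, so $\P(H')=0$.

Now suppose that a sheet contains an occupied percolating site. Then it contains an occupied site $(z,k)$ at every later step $k$. For any $e\in B_1$, by \eqref{eqn-dom} and (P1), the site $(z+e,k+1)$ is occupied and percolates with probability at least $1/4$ given $\cF_{kT}$. By L\'evy's zero--one law, the sheet of that site, which does not depend on $k$, almost surely contains an occupied percolating site. By induction, every sheet contains one. We conclude by (P3) and \eqref{eqn-dom}.
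\end{proof}

\medskip
{\bf Completing the proof of Theorem \ref{thm-main}.}
Fix a finite set of locations. Let $\mathbb F$ be the class of measurable functions $f$ with $|f|\le1$ that depend only on these locations. Since $W_z\ge1$, Lemma \ref{lem-speed} shows that $\|P_sf\|\le C$ for $f\in\mathbb F$ and $0\le s\le T$. By Proposition \ref{prop-contr},
\begin{equation}\label{eqn-decay}
\|P_{jT+s}f\|\le C2^{-j},\qquad f\in\mathbb F,\ 0\le s\le T,\ j\ge0\,.
\end{equation}
Let $\omega^{(R)}$ be obtained from $\omega$ by copying $\omega^\circ$ into all the cubes $|z|>R$. By Lemma \ref{lem-speed}, for fixed $j$,
\begin{equation}\label{eqn-trunc}
\sup_{\omega,\,f\in\mathbb F,\,s\le T}\big|P_{jT+s}f(\omega)-P_{jT+s}f(\omega^{(R)})\big|\to0\qquad\text{as }R\to\infty\,.
\end{equation}

Start the process from an arbitrary configuration $\omega$. By Lemma \ref{lem-survival}, on survival we have $\cO(\omega_{kT}^{(R)})\supset\bar\xi_k$ for all large $k$. Whenever this inclusion holds, \eqref{eqn-tele} gives
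\[
\big|P_{jT+s}f(\omega_{kT}^{(R)})-P_{jT+s}f(\omega^\circ)\big|\le2\sum_z\alpha_z(P_{jT+s}f)\,V_z(\bar\xi_k)^{1/2}\,.
\]
The right side has expectation at most $C2^{-j}$, by \eqref{eqn-decay} and the bound $\E V_z(\bar\xi_k)\le4$. If the process does not survive, then $\omega_{kT}=\emptyset$ for all large $k$. Apply the Markov property at time $kT$, and let $k\to\infty$ and then $R\to\infty$. We obtain
\begin{equation}\label{eqn-final}
\limsup_{k\to\infty}\sup_{f\in\mathbb F,\,s\le T}\Big|P_{(k+j)T+s}f(\omega)-\varrho(\omega)P_{jT+s}f(\omega^\circ)-(1-\varrho(\omega))f(\emptyset)\Big|\le C2^{-j}\,.
\end{equation}

We have $\varrho(\omega^\circ)=1$, since almost surely some site $(z,0)$ percolates. So \eqref{eqn-final} with $\omega=\omega^\circ$ shows that $P_{kT+s}(\omega^\circ,\cdot)$ is a Cauchy sequence in total variation on each finite set of locations, uniformly in $s$. By Kolmogorov's extension theorem, its limits define a translation invariant probability measure $\nu_s$. Letting $j\to\infty$ in \eqref{eqn-final}, we get
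\[
P_{kT+s}f(\omega)\to\varrho(\omega)\nu_sf+(1-\varrho(\omega))f(\emptyset),
\]
uniformly in $f\in\mathbb F$ and $s\le T$.

The process started from $\omega^\circ$ satisfies $\varrho(\omega_s)=1$ almost surely. Hence $\nu_sf=\lim_k\E[P_{kT}f(\omega_s)]=\nu_0f$. This proves \eqref{eqn-CC} with $\nu^N=\nu_0$. By \eqref{eqn-trunc}, $P_sf$ is a uniform limit of functions of finitely many locations. So $\nu^NP_sf=\lim_kP_{kT+s}f(\omega^\circ)=\nu^Nf$, and $\nu^N$ is stationary. Integrating \eqref{eqn-CC} against any stationary distribution shows that it is a mixture of $\nu^N$ and $\delta_\emptyset$.

Started from $\omega^\circ$, we have $\cO_k\supset\bar\xi_k$. By Corollary \ref{coro-cubes}(i), the origin is an occupied location at time $(k+1)T$ if $0\in\bar\xi_k$ and $(0,k)$ is open. Therefore
\begin{equation}\label{eqn-occ}
\nu^N(\text{the origin is occupied})\ge1-\sum_nq_n-\ep_N,
\end{equation}
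which tends to one as $N\to\infty$. In particular $\nu^N\ne\delta_\emptyset$. Integrating \eqref{eqn-CC} against $\nu^N$ then gives $\int\varrho\,d\nu^N=1$, so $\nu^N(\{\emptyset\})=0$.

Assertion (a) is contained in Lemma \ref{lem-survival}. For (b), note that $V_z(\cO(\cdot))$ is an increasing limit of bounded functions of finitely many locations. Hence $\int W_z^2d\nu^N\le4$. By \eqref{eqn-tele} and \eqref{eqn-trunc},
\[
\int\big|P_tf-P_tf(\omega^\circ)\big|\,d\nu^N\le4\|P_tf\|,
\]
and (b) follows from \eqref{eqn-decay} and stationarity. Finally, (c) follows from \eqref{eqn-occ}, stationarity, and Lemmas \ref{lem-accurate} and \ref{lem-step} applied with an arbitrary $\ep>0$. \qed

\begin{thebibliography}{99}

\bibitem{BBL} A.~D. Barbour, G.~Brightwell and M.~Luczak. Long-term concentration of measure and cut-off. \emph{Stochastic Process. Appl.} 152, 2022.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18:1462--1482, 1990.

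\bibitem{BCCGO} M.~Birkner, A.~Callegaro, J.~\v Cern\'y, N.~Gantert and P.~Oswald. Survival and complete convergence for a branching annihilating random walk. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{BD} M.~Birkner and A.~Depperschmidt. Survival and complete convergence for a spatial branching system with local regulation. \emph{Ann. Appl. Probab.} 17:1777--1807, 2007.

\bibitem{BM} P.~Br\'emaud and L.~Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24:1563--1588, 1996.

\bibitem{BuD} R.~Bubley and M.~Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. In \emph{Proc. 38th Symposium on Foundations of Computer Science}, 223--231, 1997.

\bibitem{CP} J.~T. Cox and E.~A. Perkins. A complete convergence theorem for voter model perturbations. \emph{Ann. Appl. Probab.} 24:150--197, 2014.

\bibitem{DVJ} D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes, Vol. II}. Second edition, Springer, 2008.

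\bibitem{DDZ} J.-F. Delmas, D.~Dronnier and P.-A. Zitt. An infinite-dimensional SIS model. arXiv:2006.08241, 2020.

\bibitem{Diekmann} O.~Diekmann. Thresholds and travelling waves for the geographical spread of infection. \emph{J. Math. Biol.} 6:109--130, 1978.

\bibitem{Durrett} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12:999--1040, 1984.

\bibitem{DN91} R.~Durrett and C.~Neuhauser. Epidemics with recovery in $D=2$. \emph{Ann. Appl. Probab.} 1:189--206, 1991.

\bibitem{DN94} R.~Durrett and C.~Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22:289--333, 1994.

\bibitem{FPP} R.~Forien, G.~Pang and \'E.~Pardoux. Epidemic models with varying infectivity. \emph{SIAM J. Appl. Math.} 81:1893--1930, 2021.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36:2050--2091, 2008.

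\bibitem{Huber} M.~Huber. Perfect sampling using bounding chains. \emph{Ann. Appl. Probab.} 14:734--753, 2004.

\bibitem{LY} A.~Lajmanovich and J.~A. Yorke. A deterministic model for gonorrhea in a nonhomogeneous population. \emph{Math. Biosci.} 28:221--236, 1976.

\bibitem{Liggett} T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25:71--95, 1997.

\bibitem{NR} Y.~Nakata and G.~R\"ost. Global stability of an SIS epidemic model with a finite infectious period. \emph{Differential Integral Equations} 31:161--172, 2018.

\bibitem{PP} G.~Pang and \'E.~Pardoux. Spatially dense stochastic epidemic models with infection-age dependent infectivity. arXiv preprint, 2023.

\bibitem{Thieme} H.~R. Thieme. A model for the spatial spread of an epidemic. \emph{J. Math. Biol.} 4:337--351, 1977.

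\end{thebibliography}

\end{document}
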